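\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\aA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\xX}{\mathsf{X}}
\newcommand{\yY}{\mathsf{Y}}

\begin{document}

\subjclass{57K10, 57K20, 57K30}

\keywords{bridge surface, Heegaard splitting, weakly incompressible, Conway sphere, spatial graph}

\title{Essential intersections of bridge surfaces for links and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ and $Q$ be c-weakly incompressible bridge surfaces for a link in a closed orientable $3$-manifold, neither a twice-punctured sphere. Then $P$ and $Q$ can always be properly isotoped to meet in a nonempty collection of curves that are essential in both. So the Conway product alternative in a theorem of Scharlemann and Tomova is never needed. The statement extends to links, tangles and spatial graphs in all compact orientable $3$-manifolds, and to bridge surfaces that miss some components or edges. In that generality it fails for exactly six graphs in $S^3$: the unknot and the Hopf link, each with none, one or both of its upper and lower tunnels.
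\end{abstract}

\maketitle

\section{Introduction}

Rubinstein and Scharlemann \cite{RS1}, \cite{RS2} compare two strongly irreducible Heegaard surfaces by first isotoping them to meet in a nonempty collection of curves that are essential in both. Scharlemann and Tomova \cite{ST1} proposed the analogous statement for two c-weakly incompressible bridge surfaces of a link in a closed orientable $3$-manifold, with meridional curves counted as inessential. They proved it up to one alternative: the two surfaces might be decomposed by a common incompressible Conway sphere, near which one curve of intersection remains meridional in one of the surfaces \cite[Theorem 6.6]{ST1}. In particular the statement holds for links with no incompressible Conway sphere, and they used this to classify the bridge surfaces of $2$-bridge knots \cite{ST2}. Cases of small genus and bridge number had been studied by Kobayashi and Saeki \cite{KS} and by Hayashi \cite{Ha}.

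We prove the proposed statement in full: \emph{any two c-weakly incompressible bridge surfaces for a link in a closed orientable $3$-manifold, other than twice-punctured spheres, can be isotoped to meet in a nonempty collection of curves essential in both} (Corollary \ref{cor:main}). The new point is that, in the Conway configuration, the part of one surface lying in a handlebody of the other is c-incompressible, and so must $\bdd$-compress. Repeated $\bdd$-compressions eventually reach the meridional curve and allow it to be absorbed.

It is noted in \cite{ST2} that the theory had not been extended to manifolds with boundary. We work from the start with links, tangles and graphs in any compact orientable $3$-manifold, using the bridge surfaces of Taylor and Tomova \cite{TT}. These may miss components or edges, so they include Heegaard surfaces of link exteriors and of orbifolds. Here there are counterexamples, and we determine where they occur: \emph{the statement holds unless the graph is the unknot, the planar theta graph, the planar tetrahedral graph, or the Hopf link with none, one or both of its tunnels, all in $S^3$; and it fails for each of these six} (Theorem \ref{thm:main}). The labeled graphic and the reduction to a vertex with four labels follow \cite{RS1} and \cite{ST1}. Since our setting is wider, we prove again what we need from those papers.

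\section{Definitions and notation}

Throughout, $M$ is a compact connected orientable $3$-manifold and $K$ is a compact properly embedded $1$-manifold, possibly empty, that meets each sphere in $\bdd M$ at least three times. A graph whose interior vertices have valence at least three gives such a pair when an open ball around each of these vertices is deleted, and we do not distinguish the graph from the pair. Surfaces are transverse to $K$ and their intersections with $K$ are \emph{punctures}. Curves and arcs in a surface avoid the punctures. All isotopies are proper, that is, they are ambient isotopies that preserve $K$. In a product $G\times I$, the arcs of $K$ are understood to be vertical.

A \emph{small disk} is a disk with at most one puncture. A \emph{trivial ball} is a ball that misses $K$ or meets it in one unknotted arc. A simple closed curve in a surface $F$ is \emph{essential} if it bounds no small disk in $F$. A proper arc is \emph{essential} if it cuts off no unpunctured disk. A \emph{c-disk} for $F$ is a small disk $D$ such that $D\cap F=\bdd D$ is essential in $F$, and $F$ is \emph{c-incompressible} if it has no c-disk. If $F$ is properly embedded in $H$, a \emph{$\bdd$-compressing disk} is an unpunctured disk that meets $F$ in an essential arc of its boundary and meets $\bdd H$ in the complementary arc. A \emph{$\bdd$-parallel annulus} is an annulus parallel into $\bdd H$ across a solid torus that misses $K$.

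A \emph{compression body} is a connected submanifold $H\subset M$ with a chosen boundary component $\bdd_+H$, the rest $\bdd_-H$ of its boundary lying in $\bdd M$, that has a \emph{complete system} $\Delta$. This is a finite collection of disjoint small disks with boundary in $\bdd_+H$ that cuts $H$ into \emph{pieces}, each a trivial ball or a product $G\times I$ with $G\times 0$ a component of $\bdd_-H$. A \emph{bridge surface} is a surface $P$ that splits $M$ into compression bodies $A$ and $B$ with $\bdd_+A=\bdd_+B=P$. We call it \emph{classical} if $M$ is closed and $K$ meets the handlebodies $A$ and $B$ in boundary parallel arcs. These are the bridge surfaces of \cite{ST1}.

A c-disk for $P$ lying in $A$ is an \emph{$A$-disk}, and similarly for $B$. We say $P$ is \emph{c-weakly incompressible} if every $A$-disk meets every $B$-disk.

For the rest of the paper
\[ M=A\cup_P B=X\cup_Q Y, \]
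where $P$ and $Q$ are c-weakly incompressible bridge surfaces and each contains an essential curve. The last condition excludes only spheres with at most three punctures. Definitions and statements will be used freely with the two surfaces, or the two sides of either, exchanged.

A \emph{position} is a choice of isotopic copies of $P$ and $Q$ that are transverse and have no common puncture. Its \emph{curves} are the components of $P\cap Q$, its \emph{faces} are the closures of the components of $P-Q$ and $Q-P$, and its \emph{quadrants} are $A\cap X$, $A\cap Y$, $B\cap X$ and $B\cap Y$. A curve is \emph{trivial} if it is inessential in both surfaces. It is \emph{balanced} if it is trivial or is essential in both. A position is \emph{essential} if it has at least one curve and all its curves are essential in both surfaces.

A position is \emph{null} if all its curves, if any, are trivial. In that case deleting from $Q$ the interiors of the small disks that the curves bound leaves a single face, denoted $Q^\circ$. The face $P^\circ$ is defined in the same way.

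\section{Compression bodies and bridge surfaces}

\begin{lemma}\label{lem:body}
Let $H$ be a compression body.
\begin{enumerate}
\item A sphere in $H$ with at most two punctures bounds a trivial ball in $H$. In particular none has exactly one puncture.
\item A sphere in $H$ with three punctures is parallel to a component of $\bdd_-H$.
\item No essential curve in $\bdd_-H$ bounds a small disk in $H$.
\item Let $F\subset H$ be properly embedded and c-incompressible, with no closed component and with $\bdd F\subset\bdd_+H$. Then $F$ is $\bdd$-compressible or is a union of small disks.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard (compare \cite[Lemmas 3.1 and 3.2]{ST1} and \cite[Section 3]{TT}), so we are brief. Suppose first that $H$ is a single piece, regarding a trivial ball as a product over a tiny disk in its boundary. The exterior of $K$ in $H$ is a product $G'\times I$ with $G'\neq S^2$. By \cite[Proposition 3.1]{Wa2}, a connected incompressible surface in such a product, with boundary disjoint from $G'\times0$, is parallel into the rest of the boundary. A sphere in $H$ either bounds a ball, and so has an even number of punctures, or separates the ends of a product and meets every arc of $K\cap H$. These remarks give (1) and (2), and (3) follows by projecting to $G'$. In (4), $F-K$ is incompressible by (1). Among the components that are not small disks, take one whose region of parallelism is innermost. This region contains a $\bdd$-compressing disk, which can be chosen to miss the small disks.

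For general $H$, statements (1)--(3) follow by induction on the number of circles in which the sphere or disk meets a complete system $\Delta$, using surgery along an innermost subdisk of $\Delta$. For (4), choose $\Delta$ to meet $F$ in as few components as possible. There are no circles, by (1) and c-incompressibility. No arc is inessential in $F$, since cutting a disk of $\Delta$ in two along an outermost such arc would give a complete system with fewer intersections. If there is an arc, an outermost one cuts off from $\Delta$ an unpunctured disk, and this is a $\bdd$-compressing disk. If there is none, apply the first paragraph to the pieces, and push the resulting disk off the copies of $\Delta$.
\end{proof}

\begin{lemma}\label{lem:delete}
Suppose a trivial curve bounds small disks $D\subset P$ and $E\subset Q$, and $D$ is a face. Then replacing $E$ by a copy of $D$ pushed off $P$ changes $Q$ by an isotopy. Consequently, if all curves of some position are balanced and one is not trivial, there is an essential position.
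\end{lemma}

\begin{proof}
The sphere $D\cup E$ lies in $X$ or $Y$ and bounds a trivial ball there. Push $E$ across this ball. This deletes the curves in $E$ and no others. For the last statement, repeat with trivial curves that are innermost in $P$ (compare \cite[Corollary 3.4]{ST1}).
\end{proof}

A \emph{rough $A$-disk} is a small disk $E$ such that $\bdd E$ is an essential curve in $P$, a collar of $\bdd E$ lies in $A$, and the interior of $E$ meets $P$ transversely in curves that are inessential in $P$. If a curve of a position is essential in $P$ and bounds a small disk in $Q$, then an innermost such curve in that disk bounds a rough $A$-disk or a rough $B$-disk.

\begin{lemma}\label{lem:rough}
The boundary of a rough $A$-disk $E$ bounds an $A$-disk. Suppose also that $E$ misses $Q$, that the position is null, and that $Q^\circ\subset A$. Then $Q$ can be isotoped into the interior of $A$ and off some $A$-disk.
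\end{lemma}

\begin{proof}
First note that no once-punctured sphere meets $P$ only in curves inessential in $P$. Surgery along an innermost small disk of $P$ would give two spheres, one of them once-punctured and with fewer curves. Eventually we would contradict Lemma \ref{lem:body}(1).

Take a curve of $P\cap\operatorname{int}E$ that is innermost in $P$. It bounds small disks $D\subset P$ and $E'\subset E$, and these have the same number of punctures by the first paragraph. Replacing $E'$ by a copy of $D$ gives a rough $A$-disk with fewer curves. Repeating this proves the first statement.

For the second, take at each step a curve of $P\cap(Q\cup\operatorname{int}E)$ that is innermost in $P$. If it lies in $E$ proceed as before, and if it lies in $Q$ use Lemma \ref{lem:delete}. The surfaces $E$ and $Q$ stay disjoint and $Q^\circ$ stays in $A$.
\end{proof}

Let $\alpha$ be an essential curve in $\bdd_-X$. In the adjacent piece we can choose $\alpha\times I$ to miss the copies of $\Delta$. We call it a \emph{vertical annulus} in $X$. By Lemma \ref{lem:body}(3) it is c-incompressible and its upper end is essential in $Q$.

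\begin{lemma}\label{lem:annulus}
There is an essential position in each of the following cases.
\begin{enumerate}
\item $P\cap Q=\emptyset$, and an unpunctured annulus with interior disjoint from $P\cup Q$ joins an essential curve of $P$ to an essential curve of $Q$.
\item $P$ and $Q$ are isotopic.
\item There is no $A$-disk.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), push $Q$ along the annulus and slightly through $P$, creating two curves parallel to its core. Case (2) follows. In (3), each disk of a complete system for $A$ cuts off a trivial ball, so $A$ is a single piece. Since $P$ contains an essential curve, $A$ is a product. Thus $P$ is isotopic to a level surface in a product piece of $X$ or $Y$, and (1) applies to part of a vertical annulus.
\end{proof}

\section{Six exceptional graphs}

In a ball with a trivial two-string tangle there is a disk separating the strings. The \emph{tunnel} of the tangle is the unknotted arc that joins the strings and crosses this disk once. Whether or not the tunnel is added to the tangle, an outermost arc argument shows that every c-disk in the ball has the same boundary as this disk, up to isotopy.

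\begin{defin}
The pair $(M,K)$ is \emph{exceptional} if it is the unknot or the Hopf link in $S^3$, placed in $2$-bridge position, together with none, one or both of the tunnels of the two tangles.
\end{defin}

There are six exceptional pairs. The unknot with one tunnel is the planar theta graph, and with both tunnels it is the planar tetrahedral graph.

\begin{lemma}\label{lem:recognize}
Suppose $P$ is a four-punctured sphere, and some $A$-disk and some $B$-disk meet in at most four points. Then $(M,K)$ is exceptional, and it has one tunnel for each of these two disks that is punctured.
\end{lemma}

\begin{proof}
The $A$-disk forms a sphere with each half of $P$, and these spheres have two or three punctures. By Lemma \ref{lem:body}(1) and (2), $A$ is a ball with a trivial two-string tangle, whose tunnel is present exactly when the disk is punctured. The same holds for $B$. The two boundary curves are not isotopic in $P$, by c-weak incompressibility, so their intersection number is $2$ or $4$. Up to homeomorphism their slopes are $\infty$ and $0$, or $\infty$ and $1/2$. These give the unknot and the Hopf link.
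\end{proof}

\begin{prop}\label{prop:six}
Each exceptional pair has two c-weakly incompressible bridge surfaces, both containing essential curves, that have no essential position.
\end{prop}

\begin{proof}
Let $P$ be the $2$-bridge sphere. It is c-weakly incompressible because its $A$-disks and $B$-disks have different slopes. In an essential position with any $Q$, the curves are parallel in $P$. So every puncture of $P$ lies in a face that is a twice-punctured disk.

\medskip
{\bf Case 1: $K$ is the theta graph or the tetrahedral graph.}

Here $P$ bounds a regular neighborhood of an edge. Let $X$ be a regular neighborhood of an adjacent edge $e$, and let $Q$ be its frontier. A symmetry of the graph carries $P$ to $Q$. The graph meets the ball $X$ in $e$ and four legs.

Suppose there is an essential position. Since $P$ meets $e$, a twice-punctured disk face $E\subset P\cap X$ meets $e$. If $E$ meets $e$ twice, then all four legs end on the same side of $\bdd E$. If it meets $e$ once and a leg once, then three legs end on one side and one on the other. Either way $\bdd E$ is inessential in $Q$, a contradiction.

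\medskip
{\bf Case 2: $K$ is the unknot, or the Hopf link with up to two tunnels.}

In $S^3\subset\mathbb{C}^2$ take the Hopf link to be $\{z_1z_2=0\}$, with bridge sphere $\{\operatorname{Re}(z_1+z_2)=0\}$. Its tunnels are the shortest arcs from $(1,0)$ to $(0,1)$ and from $(-1,0)$ to $(0,-1)$. Take the unknot to be $k=\{z_1=0\}$. In all four cases let $Q$ be the torus $\{|z_1|=|z_2|\}$ and let $X$ be the solid torus with core $k$. Then $Q$ is a bridge surface, with one puncture on each tunnel that is present.

Every $X$-disk is a meridian disk of the solid torus $X$. Otherwise its boundary would enclose two punctures in $Q$, the disk would separate these from $k$, and both tunnels would cross it. The same holds in $Y$, so $Q$ is c-weakly incompressible.

In an essential position, some disk face $E\subset P\cap X$ meets $k$ exactly twice. A meridian disk meets $k$ an odd number of times, so $\bdd E$ bounds a disk in the torus $Q$. An innermost curve in that disk, being essential, bounds a face with two punctures, one on each tunnel. This is impossible, since one tunnel lies in $A$ and the other in $B$.
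\end{proof}

\section{Bigons and the Conway configuration}

A \emph{bigon} for a position is an unpunctured disk $u$ that meets $P\cup Q$ in its boundary, which consists of a proper arc $u_P$ in a face of $P$ and a proper arc $u_Q$ in a face of $Q$. The two common endpoints are its \emph{corners}. The \emph{move along $u$} pushes $Q$ across $u$, through one saddle tangency. It changes $P\cap Q$ by a band, which follows $u_P$ in $P$ and $u_Q$ in $Q$. The move is undone along a \emph{dual} bigon in the opposite quadrant.

The curves that contain the corners are the \emph{old} curves, and those that replace them are the \emph{new} curves. There are three in all, and in each surface they can be pushed apart so as to cobound an unpunctured pair of pants containing the band. If the old curves are distinct curves $\ell$ and $m$, the new one is denoted $\ell\#m$.

\begin{lemma}\label{lem:opposite}
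Let $u$ and $w$ be disjoint bigons in opposite quadrants. Suppose $u$ joins distinct curves $\ell$ and $m$, and $w$ has a corner on $\ell$ and none on $m$. Suppose no curve bounds an unpunctured disk in $P$ or in $Q$, either in the given position or after just one of the two moves. Then after both moves, the curve $d$ that runs along $m$ is essential in both surfaces.
\end{lemma}

\begin{proof}
Consider $P$; the argument for $Q$ is identical. The arcs $u_P$ and $w_P$ leave $\ell$ on opposite sides, and a regular neighborhood of these arcs and of the curves they meet is an unpunctured four-holed sphere. Two of its boundary components are copies of $m$ and $\ell\#m$. Call the others $d_1$ and $d_2$. If $w$ joins $\ell$ to another curve $\gamma$, these are $d_1=\ell\#\gamma$ and $d_2=\gamma$. If both corners of $w$ are on $\ell$, they are the two new curves of $w$, with $d_1$ passing through the corner of $u$.

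In either case $d=d_1\#m$ separates $d_1\cup m$ from the other two boundary components. A small disk bounded by $d$ would therefore contain disjoint disks bounded by two of the four boundary components. One of these disks would be unpunctured, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{lem:compress}
Suppose no curve of a position bounds an unpunctured disk in $P$ or in $Q$, and $F=Q\cap A$ is c-incompressible in $A$. Let $w$ be a $\bdd$-compressing disk for $F$. Then $w$ is a bigon, and the move along $w$ replaces $F$ by a c-incompressible surface $F'$, a copy of $F$ cut along $w_Q$. Moreover:
\begin{enumerate}
\item No new curve bounds an unpunctured disk in $P$ or in $Q$, unless $w_Q$ spans an unpunctured annulus component of $F$.
\item Suppose $w_P$ lies in a face that is a once-punctured annulus with boundary $\ell\cup m$, and $m$ bounds a small disk component of $F$. Then both corners of $w$ are on $\ell$, and $w_P$ separates the puncture from $m$. One new curve $\delta_1$ encircles that puncture and the other, $\delta_2$, is parallel to $m$ in $P$. Each bounds a once-punctured disk component of $F'$.
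\end{enumerate}
\end{lemma}

\begin{proof}
The surface $F$ is recovered from $F'$ by attaching a band close to $P$. A c-disk for $F'$ can be pushed off this band, and is then a c-disk for $F$. So $F'$ is c-incompressible.

(1) An unpunctured disk bounded by a new curve contains no curve of the original position. So it lies on the side away from the pair of pants, and is a face. If it is a face of $Q$, it is a component of $F'$. If it is a face of $P$, then the curve bounds an unpunctured disk component of $F'$, by c-incompressibility and Lemma \ref{lem:body}(1). But cutting along an essential arc produces an unpunctured disk only when the arc spans an unpunctured annulus.

(2) A small disk has no essential arc, so both corners are on $\ell$. By (1), the disk that $w_P$ cuts off from the annulus contains the puncture. So $\delta_1$ and $\delta_2$ lie in $P$ as described, and each bounds a small disk in $A$ whose interior misses $F'$. Hence each bounds a small disk component of $F'$, which is punctured by (1).
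\end{proof}

\begin{defin}\label{def:lock}
A \emph{lock} is a position with three distinct curves $\ell,m,r$ and disjoint bigons $u,v$ such that, after possibly exchanging the names of the surfaces or of their sides,
\begin{itemize}
\item $u\subset B\cap X$ joins $\ell$ to $m$, and $v\subset B\cap Y$ joins $m$ to $r$;
\item the faces $P_\ell\supset u_P$ and $P_r\supset v_P$ are once-punctured annuli;
\item $m$ bounds a once-punctured disk face $D\subset Q\cap A$, and the face $T\supset u_Q\cup v_Q$ is a once-punctured pair of pants;
\item neither $\ell$ nor $r$ bounds an unpunctured disk in $P$ or in $Q$.
\end{itemize}
\end{defin}

This is the arrangement from which the Conway sphere is built in the proof of \cite[Lemma 6.4]{ST1}. We will not need the sphere itself.

In a lock, $V_P=P_\ell\cup P_r$ and $V_Q=D\cup T$ are twice-punctured annuli with boundary $\ell\cup r$. Both $m$ and $\ell\#m\#r$ are core circles of $V_P$ with one puncture on each side, so by the last condition they are essential in $P$. The first bounds the $A$-disk $D$. The second bounds a $B$-disk, obtained by cutting $T$ along $u_Q\cup v_Q$. Likewise $\ell\#m$ and $m\#r$ are essential curves of $Q$ lying in $V_Q$. They bound an $X$-disk and a $Y$-disk, obtained by cutting $P_\ell$ and $P_r$. So c-weak incompressibility gives:
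\begin{equation}\label{eq:outside}
\text{every c-disk for $P$ meets $\operatorname{int}V_P$, and every c-disk for $Q$ meets $\operatorname{int}V_Q$.}
\end{equation}

It follows that \emph{every curve other than $m$ is balanced}. Indeed, suppose such a curve is essential in $P$ and bounds a small disk in $Q$. That disk cannot contain $V_Q$, so it misses $m$. It contains a rough $A$-disk or $B$-disk, whose boundary then misses $\operatorname{int}V_P$. This contradicts Lemma \ref{lem:rough} and \eqref{eq:outside}. The argument with $P$ and $Q$ exchanged is the same. It also applies after a move along a bigon whose boundary misses $\operatorname{int}V_P\cup\operatorname{int}V_Q$.

\begin{prop}\label{prop:unlock}
If there is a lock, then either there is an essential position or $(M,K)$ is an exceptional pair with both tunnels.
\end{prop}

\begin{proof}
Assume there is no essential position. For a lock write $F=Q\cap A$. Call the lock \emph{reduced} if no curve other than $\ell$ or $r$ is trivial and no component of $F$ is a $\bdd$-parallel annulus. In a reduced lock no curve bounds an unpunctured disk in either surface.

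\medskip
{\bf Claim 1: There is a reduced lock.}

Take a lock with the fewest curves. The small disks bounded by a trivial curve other than $\ell$ or $r$ miss $V_P$ and $V_Q$. So Lemma \ref{lem:delete} would delete such curves without disturbing $V_P\cup V_Q\cup u\cup v$, and hence there are none.

Suppose a component $C$ of $F$ is parallel to an annulus $C'\subset P$ across a solid torus $W$ that misses $K$. Any other component of $F$ in $W$ has its boundary parallel to the core of $C'$. It is incompressible by the proof of Claim 2 below, which uses only the condition on trivial curves. So it is also a $\bdd$-parallel annulus, and we may take $C$ innermost. Then $C'$ is a face, different from $P_\ell$ and $P_r$. If $\bdd C$ misses $\ell\cup r$, pushing $C$ across $W$ gives a lock with fewer curves. We cannot have $\bdd C=\ell\cup r$, because the face outside $V_P$ lies in $Y$ at $\ell$ and in $X$ at $r$. By symmetry we may assume $\bdd C=\ell\cup\gamma$ with $\gamma\neq m,r$.

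Let $u'$ be the frontier, in the quadrant $B\cap X$, of a regular neighborhood of $u\cup\ell$. It is a bigon disjoint from $v$ with both corners on $m$. The move along $u'$ replaces $m$ by a curve $\ell'$ parallel to $\ell$ in both surfaces and a curve $m'$ isotopic to $\ell\#m$. The dual bigon lies in $A\cap Y$ and joins $\ell'$ to $m'$, while $v\subset B\cap Y$ joins $m'$ to $r$. The four faces adjacent to $m'$ are:
\begin{itemize}
\item in $P\cap X$, a once-punctured disk cut from $P_\ell$;
\item in $P\cap Y$, the once-punctured pair of pants formed by $P_r$ and a band;
\item in $Q\cap A$, the once-punctured annulus formed by $D$ and a band;
\item in $Q\cap B$, a once-punctured annulus cut from $T$.
\end{itemize}
So $\ell',m',r$ form a lock in which $(Q,P,X,Y,A,B)$ play the roles of $(P,Q,A,B,X,Y)$. Now push $C$ across $W$, deleting $\ell$ and $\gamma$. The result is a lock with one curve fewer than the original, a contradiction.

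\medskip
{\bf Claim 2: In a reduced lock, $F$ is c-incompressible in $A$.}

The only curves that can be inessential in $Q$ are $\ell$, $m$ and $r$, and each one that is inessential bounds a small disk component of $F$. So a curve that is essential in $F$ is essential in $Q$, and it lies outside $V_Q$. A c-disk for $F$ would therefore contradict \eqref{eq:outside}.

\medskip
{\bf Claim 3: In a reduced lock, no $\bdd$-compressing disk for $F$ has a corner on $\ell$ or $r$.}

By symmetry suppose a $\bdd$-compressing disk $w$ has a corner on $\ell$. It has none on $m$, since $D$ contains no essential arc.

Suppose first that $w_P$ lies outside $V_P$. Then $w\subset A\cap Y$, the quadrant opposite to that of $u$, and we may take $u$ and $w$ disjoint. If $w_Q$ spanned an unpunctured annulus component of $F$, the new curve would bound an unpunctured disk in $A$. By \eqref{eq:outside} and Lemma \ref{lem:body}(1) that disk would be parallel into $P$. The annulus, being incompressible, would then be $\bdd$-parallel, which is excluded. So by Lemma \ref{lem:compress}(1) no new curve of $w$ bounds an unpunctured disk. Nor does $\ell\#m$, which is essential in $Q$ and bounds a once-punctured disk in $P$. By Lemma \ref{lem:opposite}, the moves along $w$ and $u$ merge $m$ into a curve that is essential in both surfaces. All other curves are balanced, so Lemma \ref{lem:delete} gives an essential position, a contradiction.

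Suppose instead that $w_P\subset P_\ell$. (This corresponds to Case c in the proof of \cite[Lemma 6.4]{ST1}.) Lemma \ref{lem:compress}(2) describes the new curves $\delta_1$ and $\delta_2$. Slide $w$ so that $w_P$ misses $u_P$. Then $u$, $v$ and $w$ are disjoint, and after the move along $w$ the bigon $u$ joins $\delta_2$ to $m$. Put $e=\delta_2\#m$ and $d=\delta_2\#m\#r$.

In $Q$, the curve $e$ bounds a twice-punctured disk, made from $D$, the disk bounded by $\delta_2$, and a band. The curve $d$ bounds a disjoint twice-punctured disk, made from $T$ cut along $u_Q\cup v_Q$, the disk bounded by $\delta_1$, and a band. So $e$ and $d$ are both essential in $Q$. In $P$, the curve $e$ bounds an unpunctured disk cut from $P_\ell$, and this is an $X$-disk.

After all three moves every curve other than $d$ is balanced. So if $d$ were inessential in $P$, it would bound a c-disk for $Q$ by Lemma \ref{lem:rough}. But $d$ differs by a single move from $e$, which bounds an $X$-disk, and also from $m\#r$, which bounds a $Y$-disk. It can thus be made disjoint in $Q$ from either one, so it bounds no c-disk for $Q$. Hence $d$ is essential in both surfaces, and Lemma \ref{lem:delete} again gives a contradiction.

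\medskip
Let $c(F)$ be the sum of $\max\{2b_1(F_i-K)-1,\,0\}$ over the components $F_i$ of $F$, where $b_1$ is the first Betti number. Cutting along an essential arc lowers $c$, and discarding a component does not raise it. Choose a reduced lock with $c(F)$ minimal.

\medskip
{\bf Claim 4: For this lock, $F$ has no $\bdd$-compressing disk.}

Suppose $w$ is one. By Claim 3 it misses $V_P\cup V_Q$, so the move along $w$ gives a lock with $c(F')<c(F)$. A trivial new curve bounds a face of $P$ and a small disk component of $F'$, since the old curves are essential. Deleting it just discards that component. As in Claim 1, we can also discard, innermost first, all $\bdd$-parallel annuli of $F'$ whose boundary misses $\ell\cup r$. By minimality the resulting lock is not reduced. So some component $C$ of $F'$ is a $\bdd$-parallel annulus with $\ell$, say, in its boundary. As $C$ is not a component of $F$, its other boundary component is a new curve $\gamma$.

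Return to the position just after the move. Let $C$ be parallel to $C'\subset P$ across the solid torus $W$. The component of $F$ containing $w_Q$ is not an unpunctured annulus, since cutting it produces $C$. So by Lemma \ref{lem:compress}(1), none of the three old and new curves bounds an unpunctured disk in $P$. The pair of pants that they cobound therefore does not lie in the unpunctured annulus $C'$, and so it lies on the other side of $\gamma$.

It follows that the neighborhood of $w$ swept out by the move lies outside $W$, and so does the other new curve, if there is one. Any further component of $F'$ in $W$ would thus be a component of $F$ and a $\bdd$-parallel annulus. There are none, so the interior of $W$ misses $F$. Take a meridian disk of $W$ that meets $C$ and $C'$ in spanning arcs and avoids the copies of $w$ in $C$. It is a $\bdd$-compressing disk for $F$ with a corner on $\ell$, contradicting Claim 3.

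\medskip
By Claims 2 and 4 and Lemma \ref{lem:body}(4), $F$ is a union of small disks. So $\ell$ and $r$ are trivial, and $P$ is the union of $V_P$ and two once-punctured disks. The curves $m$ and $\ell\#m\#r$ can be drawn in $V_P$ so as to meet in two points, and they bound a punctured $A$-disk and a punctured $B$-disk. Lemma \ref{lem:recognize} completes the proof.
\end{proof}

\section{Sweep-outs and labels}

Consider two surfaces moving by isotopies that depend on one or two parameters. Take a thin tube $K\times D^2$ with coordinates $(z,\zeta)$. By a small isotopy we may arrange that, in the tube, each sheet of the first surface has the form $z=\text{const}$ and each sheet of the second has the form $z=\text{const}+|\zeta|^2$. Then a puncture of one surface passes a puncture of the other only at a center tangency on $K$. Like any other center tangency, this just creates or deletes a curve bounding a tiny small disk in each surface.

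After a further small perturbation, Cerf theory \cite{Ce} applies as in \cite{RS1} and \cite{KS}. In a one-parameter family the surfaces are transverse except at finitely many moments, when they have a single center or saddle tangency. In a two-parameter family the non-transverse parameters form a finite graph, the \emph{graphic}. Along an edge there is a single center or saddle tangency. An interior vertex is either a birth-death point, of valence two, or a crossing of two edges. We call such families \emph{generic}.

The two resolutions of a single center or saddle tangency are called \emph{adjacent}. They can be obtained by pushing either one of the surfaces off itself to its two sides. In particular their curves can be drawn disjointly in either surface.

In place of spines we use one disk on each side, as in \cite{Ba}. Thicken an $A$-disk $D$ to $D\times[-1,1]\subset A$, and choose an axis $\{p\}\times[-1,1]$, lying in $K$ if $D$ is punctured. Shrinking the middle of this cylinder toward a subarc $e_A$ of the axis isotopes $P$. Do this as $s\to0$, and do the same with a $B$-disk and an arc $e_B$ as $s\to1$. We call the resulting isotopy $P_s$, $0<s<1$, a \emph{sweep-out}. It has limiting compact sets $P_0$ and $P_1$. When $s$ is near $0$, $P_s$ has an $A$-disk of small diameter through each point of $e_A$, and similarly near $1$.

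\begin{lemma}\label{lem:sweep}
Suppose $P$ cannot be isotoped into a trivial ball. Let $H$ be a compression body whose interior contains $P$, an $A$-disk and a $B$-disk, and let $Z\subset H$ be a properly embedded c-incompressible surface. Then $P$ can be isotoped in $H$ so that all curves of $P\cap Z$ are essential in both surfaces. If $P\cap Z$ is then empty, $H-Z$ contains an $A$-disk and a $B$-disk.
\end{lemma}

\begin{proof}
Take a sweep-out in $H$ with neither $e_A$ nor $e_B$ contained in $Z$. Restrict it to a closed interval so large that an $A$-disk misses $Z$ at the start and a $B$-disk misses $Z$ at the end, and make it generic. Label a regular value $A$ if $Z$ contains a rough $A$-disk, and similarly for $B$. By Lemma \ref{lem:rough} and c-weak incompressibility, the first value is not labeled $B$ and the last is not labeled $A$. For the same reason $A$ and $B$ do not occur on the same interval of regular values or on adjacent ones. So some regular value has no label.

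There, each curve that is inessential in $Z$ is inessential in $P$. One that is innermost in $Z$ bounds two small disks that cobound a trivial ball in $H$. The ball does not contain $P$, so we can push $P$ across it. Repeat until all curves are essential in $Z$. They are then essential in $P$, since $Z$ is c-incompressible. The last statement follows by exchanging subdisks of a c-disk for innermost small disks of $Z$, using Lemma \ref{lem:body}(1).
\end{proof}

The next lemma takes the place of \cite[Lemmas 3.5 and 3.6]{ST1}.

\begin{lemma}\label{lem:disjoint}
Suppose $(M,K)$ is not the empty link, the unknot or the planar theta graph in $S^3$. If $Q$ is disjoint from $P$, from an $A$-disk and from a $B$-disk, then there is an essential position.
\end{lemma}

\begin{proof}
First, $P$ cannot be isotoped into a region $R$ that is a trivial ball or a collar of a thrice-punctured boundary sphere. For the frontier of $R$ would lie in $A$ or $B$, and by Lemma \ref{lem:body} it would cut off a region of the same kind on the side away from $P$. The union of the two regions is one of the excluded pairs.

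Say $P\subset X$. Let $Z$ consist of a complete system for $X$ and one vertical annulus in each product piece whose base contains an essential curve. Apply Lemma \ref{lem:sweep}. If $P$ still meets $Z$, it meets a vertical annulus in core circles. Lemma \ref{lem:annulus}(1) then applies to the subannulus nearest $Q$.

Otherwise $P$ lies, with an $A$-disk and a $B$-disk, in a component $H$ of $X$ cut along $Z$. By the first paragraph $H$ is a product over a surface with nonempty boundary. So $H$ is a compression body that is cut into trivial balls by unpunctured disks. Applying Lemma \ref{lem:sweep} to these disks puts $P$ in a trivial ball, a contradiction.
\end{proof}

Following \cite{ST1}, we give a position the label $A$ if $Q$ contains a rough $A$-disk, and define labels $B$, $X$, $Y$ in the same way. A null position is given the label $a$ if $Q^\circ\subset B$ and $b$ if $Q^\circ\subset A$. It is also given the label $x$ if $P^\circ\subset Y$ and $y$ if $P^\circ\subset X$. Write $\aA$ for ``$A$ or $a$'', and likewise $\bB$, $\xX$, $\yY$. A center tangency does not change the labels.

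For the rest of this section assume:
\begin{itemize}
\item[($*$)] there is no essential position, and $(M,K)$ is not the empty link, the unknot or the planar theta graph in $S^3$.
\end{itemize}
By Lemma \ref{lem:annulus}(3), each of $A$, $B$, $X$, $Y$ then contains a c-disk.

\begin{lemma}\label{lem:labels}
Under assumption $(*)$:
\begin{enumerate}
\item Every position has a label.
\item If a rough $A$-disk misses $Q$, the position does not have label $\bB$.
\item The labels $\aA$ and $\bB$ do not occur on one position or on adjacent positions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An unbalanced curve gives a capital label. If all curves are balanced, the position is null by Lemma \ref{lem:delete}.

(2) By Lemma \ref{lem:rough}, label $B$ would give disjoint c-disks on opposite sides of $P$. Label $b$ would give an essential position, by Lemmas \ref{lem:rough} and \ref{lem:disjoint}.

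(3) For one position, only the pair $A,B$ is in question, and it is excluded by Lemma \ref{lem:rough} and c-weak incompressibility. So consider the two resolutions of a saddle. Realize them by disjoint parallel copies $Q_1,Q_2$ of $Q$. A rough $A$-disk in $Q_1$ misses $Q_2$, so by (2) label $A$ is not adjacent to $\bB$. Similarly $B$ is not adjacent to $\aA$.

Finally suppose the labels are $a$ and $b$, and realize the resolutions by parallel copies $P_1,P_2$ of $P$. Delete from $Q$ all the small disks bounded by curves of $Q\cap(P_1\cup P_2)$. What remains is connected, and lies on the $A$ side of one $P_i$ and the $B$ side of the other. So it lies between them, and is an unpunctured annulus or pair of pants. Then $Q$ is a sphere with at most three punctures, which we have excluded.
\end{proof}

\begin{prop}\label{prop:vertex}
Under assumption $(*)$, $P$ and $Q$ can be isotoped to be transverse except at two saddle tangencies, so that the four resolutions have, in cyclic order, the single labels $A$, $X$, $B$, $Y$.
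\end{prop}

\begin{proof}
Choose sweep-outs $P_s$ and $Q_t$ with $e_A\cup e_B$ disjoint from $e_X\cup e_Y$. We may assume that no $Q_t$, $0\le t\le1$, contains $e_A$ or $e_B$, and that no $P_s$ contains $e_X$ or $e_Y$. For an arc in $K$ this is automatic, and for the others it holds by general position. By compactness there is $\delta>0$ such that, for every $t$, some point of $e_A$ is at distance more than $\delta$ from $Q_t$. So for all $s$ near $0$ and all $t$, some $A$-disk for $P_s$ misses $Q_t$. The corresponding statements hold near the other three sides of the parameter square.

Restrict to a slightly smaller closed square, rescale it to $I\times I$, and make the family generic. Let $R_{\aA}$ be the closure of the set of parameters with label $\aA$, and define $R_{\bB}$, $R_{\xX}$, $R_{\yY}$ similarly. By Lemma \ref{lem:labels} these four sets cover the square, and they miss the sides $s=1$, $s=0$, $t=1$, $t=0$ respectively. Put
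\begin{align*}
f(p)&=\operatorname{dist}(p,R_{\aA}\cup\{s=0\})-\operatorname{dist}(p,R_{\bB}\cup\{s=1\}),\\
g(p)&=\operatorname{dist}(p,R_{\xX}\cup\{t=0\})-\operatorname{dist}(p,R_{\yY}\cup\{t=1\}).
\end{align*}
Then $f\le0$ on $s=0$ and $f\ge0$ on $s=1$, and likewise for $g$ and $t$. By the Poincar\'e--Miranda form of Brouwer's fixed point theorem, $f$ and $g$ have a common zero $p$.

Say $p\in R_{\aA}$. Then $f(p)=0$ gives $p\in R_{\bB}$. By Lemma \ref{lem:labels}(3), $p$ is a crossing of the graphic, the labels $\aA$ and $\bB$ occur on opposite regions at $p$, and the other two regions have neither label. So each of those has label $\xX$ or $\yY$, and $g(p)=0$ gives $p\in R_{\xX}\cap R_{\yY}$. By Lemma \ref{lem:labels}(3) again, the four regions have the single labels $\aA,\xX,\bB,\yY$ in cyclic order. A null position has two labels, so these four are capitals. The label changes across each edge, so both tangencies are saddles.
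\end{proof}

\section{Vertices with four labels}

\begin{lemma}\label{lem:four}
Suppose $P$ and $Q$ are transverse except at two saddle tangencies, and the four resolutions have, in cyclic order, the single labels $A$, $X$, $B$, $Y$. Then either
\begin{itemize}
\item there is an essential position, or
\item $(M,K)$ is exceptional and, if it has no tunnels, one of $P$, $Q$ is disjoint from $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Name each resolution by its label. Let $\Gamma$ be the union of the components of $P\cap Q$ that contain the saddles. The other components are curves common to all four resolutions. They are balanced: if one were essential only in $P$, say, then every resolution would have label $A$ or $B$. So the labels come from curves $c_A,c_B,c_X,c_Y$ obtained by resolving $\Gamma$. By Lemma \ref{lem:rough}, $c_A$ and $c_B$ cannot be made disjoint in $P$, and $c_X$ and $c_Y$ cannot be made disjoint in $Q$.

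Let $U_P\subset P$ and $U_Q\subset Q$ be regular neighborhoods of $\Gamma$. Any two curves in a pair of pants can be made disjoint. So $\Gamma$ is connected, and $U_P$ and $U_Q$ are connected surfaces of Euler characteristic $-2$. Each is a four-holed sphere or a two-holed torus. For the same reason,
\begin{equation}\label{eq:nodisk}
\parbox{0.82\textwidth}{if $U_P$ is a four-holed sphere, then no component of $\bdd U_P$ bounds an unpunctured disk in $P$, and likewise for $U_Q$.}
\end{equation}
Neither $U_P$ nor $U_Q$ lies in a small disk. So by Lemma \ref{lem:delete} we can delete all trivial curves outside $\Gamma$ without changing anything near $\Gamma$.

Pushing $P$ to its two sides gives two opposite resolutions, whose curves near $\Gamma$ together form $\bdd U_Q$. These curves are disjoint in $Q$, so the two resolutions are not $X$ and $Y$, and must be $A$ and $B$. The small disks $D_A\subset Q$ and $D_B\subset Q$ bounded by $c_A$ and $c_B$ are therefore components of the closure of $Q-U_Q$. They are faces of their resolutions, lying in $A$ and $B$ respectively. In the same way the curves of resolutions $X$ and $Y$ near $\Gamma$ form $\bdd U_P$, and $c_X$, $c_Y$ bound small disk faces $D_X\subset P\cap X$ and $D_Y\subset P\cap Y$ outside $U_P$.

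Let $n_A,n_X,n_B,n_Y$ be the numbers of curves near $\Gamma$ in the four resolutions. Cyclically consecutive numbers differ by one, and each of $n_A+n_B$ and $n_X+n_Y$ is $2$ or $4$. After renaming we may assume that $n_X=n_Y=2$ and that $(n_A,n_B)$ is $(3,1)$ or $(1,1)$. Each resolution has two disjoint bigons, one at each saddle, whose moves lead to the two neighboring resolutions.

\medskip
{\bf Case 1: $(n_A,n_B)=(3,1)$.}

In resolution $A$, let $u$ lead to $X$ and $v$ lead to $Y$. The two moves together merge three curves into one. So we can name the curves $\ell,m,r$ in such a way that $u$ joins $\ell$ to $m$ and $v$ joins $m$ to $r$. Now $\ell$ persists in resolution $Y$ and $r$ in resolution $X$, so both are boundary components of $U_P$ and of $U_Q$. Hence neither is one of $c_A,c_X,c_Y$, and
\[ c_A=m,\qquad c_X=\ell\#m,\qquad c_Y=m\#r,\qquad c_B=\ell\#m\#r. \]
By \eqref{eq:nodisk}, the disks $D_A,D_B,D_X,D_Y$ are all punctured, and neither $\ell$ nor $r$ bounds an unpunctured disk.

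The face containing $u_P$ becomes $D_X$ when cut along $u_P$, so it is a once-punctured annulus in $X$. Similarly the face containing $v_P$ is a once-punctured annulus in $Y$. The arcs $u_Q$ and $v_Q$ lie in the face across $m$ from $D_A$. This face becomes $D_B$ when cut along them, so it is a once-punctured pair of pants in $B$. Thus resolution $A$ is a lock, and Proposition \ref{prop:unlock} applies.

\medskip
{\bf Case 2: $(n_A,n_B)=(1,1)$.}

Now $Q=U_Q\cup D_A\cup D_B$ is a torus and $P\cap Q=\Gamma$. Resolution $X$ has two curves, $m=c_X$ and one other, $\ell$. Its bigons $u$ and $v$, leading to $A$ and $B$, both join $\ell$ to $m$. The faces of $Q$ are annuli $Q_A\supset u_Q$ and $Q_B\supset v_Q$, obtained by adding a band to $D_A$ and to $D_B$. The arcs $u_P$ and $v_P$ lie across $m$ from $D_X$, so $u\subset A\cap Y$ and $v\subset B\cap Y$. The surface $F=P\cap X$ consists of $D_X$ and one other face $P_X$, which has boundary $\ell$ and lies outside $U_P$. Define $P_Y$ from resolution $Y$ in the same way.

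Suppose $P_X$ and $P_Y$ are both small disks. By \eqref{eq:nodisk}, $P$ is then a four-punctured sphere. The curves $c_A$ and $c_B$ are band sums of $\ell$ and $m$ along disjoint arcs, so they can be drawn to meet in four points. By Lemma \ref{lem:recognize} the pair is exceptional. If it has no tunnels, then $D_A$ and $D_B$ are unpunctured, so $Q$ misses $K$.

Otherwise we may assume by symmetry that $P_X$ is not a small disk. A c-disk for $F$ in $X$ would be a c-disk for $P$ disjoint from both $c_A$ and $c_B$. So $F$ is c-incompressible. It follows that $Q_A$ and $Q_B$ are both punctured, since otherwise one of them, together with a copy of $D_X$, would give a c-disk for $P_X$.

By Lemma \ref{lem:body}(4), $F$ has a $\bdd$-compressing disk $w$. By the symmetry between $A$ and $B$ we may assume $w_Q\subset Q_A$. Then $w\subset A\cap X$ and $v$ lie in opposite quadrants. Apply Lemma \ref{lem:compress} with $P$ and $Q$ exchanged. Both corners of $w$ are on $\ell$, the new curve $\delta_1$ is trivial, and neither $\delta_1$ nor $\delta_2$ bounds an unpunctured disk. Nor does any of $\ell$, $m$, $c_B$. Slide $w$ so that the corner of $v$ on $\ell$ lies in the part of $\ell$ that goes into $\delta_2$. After the moves along $w$ and $v$ the only curves are $\delta_1$ and $\delta_2\#m$. The latter is essential in both surfaces by Lemma \ref{lem:opposite}, so Lemma \ref{lem:delete} gives an essential position.
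\end{proof}

We can now assemble the main theorem.

\begin{thm}\label{thm:main}
Let $M$ be a compact connected orientable $3$-manifold, and let $K\subset M$ be a properly embedded $1$-manifold or graph that meets each sphere in $\bdd M$ at least three times. The following are equivalent.
\begin{itemize}
\item Any two c-weakly incompressible bridge surfaces for $(M,K)$, neither of them a sphere with at most three punctures, can be properly isotoped to meet in a nonempty collection of curves that are essential in both.
\item $(M,K)$ is not one of the six exceptional pairs.
\end{itemize}
\end{thm}

For classical bridge surfaces there are no exceptions at all.

\begin{cor}\label{cor:main}
Let $K$ be a link in a closed connected orientable $3$-manifold, and let $P$ and $Q$ be c-weakly incompressible classical bridge surfaces for $K$, neither a sphere with at most two punctures. Then $P$ can be properly isotoped to meet $Q$ in a nonempty collection of curves that are essential in both surfaces.
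\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:six} shows that the first statement implies the second. Conversely, suppose $(M,K)$ is not exceptional. If $M=S^3$ and $K=\emptyset$, use Waldhausen's theorem \cite{Wa1} that $S^3$ has exactly one Heegaard surface of each genus. In genus at least two this surface has disjoint compressing disks on opposite sides. So $P$ and $Q$ are isotopic tori, and Lemma \ref{lem:annulus}(2) applies. In every other case, if there were no essential position then $(*)$ would hold, and Proposition \ref{prop:vertex} and Lemma \ref{lem:four} would show that $(M,K)$ is exceptional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Each surface has an even number of punctures, so each contains an essential curve. By the theorem, only the Hopf link and the unknot in $S^3$ remain. For the Hopf link, if there were no essential position, Proposition \ref{prop:vertex} and Lemma \ref{lem:four} would show that $P$ or $Q$ misses $K$. A classical bridge surface does not.

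For the unknot, Hayashi and Shimokawa \cite{HS} proved that every classical bridge surface is standard: it is obtained from the $1$-bridge sphere by stabilizations and perturbations, and is determined by its genus and number of bridges. If the genus is positive, a stabilizing disk on one side misses the compressing disk surrounding a bridge disk on the other. A standard sphere with at least three bridges has disjoint upper and lower bridge disks, and hence disjoint compressing disks on opposite sides. So $P$ and $Q$ are both the $2$-bridge sphere, and Lemma \ref{lem:annulus}(2) applies.
\end{proof}

{\bf Remark:} Stabilizing or perturbing one surface in a small ball that misses the other keeps a position essential. So Corollary \ref{cor:main} also holds for all surfaces obtained from $P$ and $Q$ by these operations. We do not know whether it holds for arbitrary pairs of classical bridge surfaces that contain essential curves.

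\end{document}
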